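# The determinants of the Bolza surface and the Klein quartic from the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kalvin's closed formulas for the determinant of the hyperbolic Laplacian on the Bolza surface and on the Klein quartic. Both are cases of one formula, which we prove for every abelian cover of the sphere branched at three points and of genus at least two. The proof involves only smooth operators, and the only determinants it takes as known are those on the round sphere.

## 1. Introduction

Determinants are zeta-regularized, with zero eigenvalues omitted. Let $\zeta(\cdot,x)$ be the Hurwitz zeta function, and put
$$z=\zeta'(-1),\qquad \gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad h(x)=\zeta'(-1,x)+\zeta'(-1,1-x).$$
The function $h$ is continuous on $[0,1]$, with $h(0)=2z$. In this notation the main results of [K4], Theorems 3.6 and 4.5, read as follows.

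**Theorem 1 (Kalvin).** *For the metrics of curvature $-1$ on the Bolza surface $B$ and the Klein quartic $K$,*
$$\det\Delta_B=\frac{3^{17/24}(1+\sqrt2)^{1/4}}{2^{137/36}\pi^5}\,\mathcal G_B\,e^{-\frac12+\frac{68}3z+\mathcal Z_B},\qquad 
\det\Delta_K=\frac{7\cdot3^{8/7}}{2^8\pi^9}\,\mathcal G_K\,e^{-1+\frac{62}3z+\mathcal Z_K},$$
*where, with $r$ running over $\{1,17,25,41\}$,*
$$\begin{aligned}
\mathcal G_B&=\Gamma(\tfrac14)^2\,\Gamma(\tfrac18)^{7/2}\,\Gamma(\tfrac38)^{9/2}\prod_r\gamma(\tfrac r{48})^{-3/4},\\
\mathcal Z_B&=\tfrac{28}3h(\tfrac12)+8h(\tfrac13)-\tfrac83h(\tfrac14)+\tfrac{28}3h(\tfrac18)-\tfrac43h(\tfrac38)-8\sum_rh(\tfrac r{48}),\\
\mathcal G_K&=\Gamma(\tfrac17)^6\,[\Gamma(\tfrac27)\Gamma(\tfrac47)]^{54/7}\,[\Gamma(\tfrac37)\Gamma(\tfrac57)\gamma(\tfrac2{21})\gamma(\tfrac{16}{21})]^{-12/7},\\
\mathcal Z_K&=12h(\tfrac13)+7h(\tfrac17)-13h(\tfrac37)-\tfrac13h(\tfrac27)-6h(\tfrac2{21})-6h(\tfrac{16}{21}).
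\end{aligned}$$

### Previous work

Strohmaier and Uski [SU] computed $\det\Delta_B\approx4.72273280444557$ numerically. To our knowledge, the only proof of Theorem 1 is the one in [K4]. It uses a different relation between permutation representations for each surface, which reduces the problem to two conical tori and four conical spheres. Their determinants are evaluated using:

- the anomaly formula for conical metrics, with its Barnes double zeta terms [K1];
- the determinant of the three-cone sphere [K2];
- a formula for Belyi pullbacks [K3];
- explicit Belyi maps of degrees $24$, $12$ and $7$;
- the Kronecker limit formula and the Chowla–Selberg formula.

### What is new

Our proof needs none of these ingredients, and it treats the two surfaces together. The only fact we use about $B$ and $K$ is that they are cyclic covers of the sphere branched at three points.

Fix $p_1,p_2,p_3\in\mathbb C$ **at mutual distance 1**. Let $\Lambda$ be a finite subgroup of $\{a\in(\mathbb R/\mathbb Z)^3:a_1+a_2+a_3=0\}$. Represent its elements in $[0,1)^3$, and put $d(a)=a_1+a_2+a_3\in\{0,1,2\}$. Let $X_\Lambda$ be the compact Riemann surface of the algebraic functions
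$$y_a=\prod_{j=1}^3(x-p_j)^{a_j},\qquad a\in\Lambda .$$
By Kummer theory, $x:X_\Lambda\to\mathbb P^1$ is an abelian cover of degree $n=|\Lambda|$. The $y_a$ transform by the $n$ distinct characters of its deck group. The cover is branched only over the $p_j$, and the ramification index $m_j$ is the order of the $j$-th projection of $\Lambda$. Every abelian cover with these branch points arises in this way. Put
$$\alpha_j=1/m_j,\qquad \beta_j=\alpha_j-1,\qquad s=\tfrac12(1-\alpha_1-\alpha_2-\alpha_3).$$
By Riemann–Hurwitz, the genus satisfies $g-1=ns$.

**Theorem 2.** *If $g\ge2$, the metric of curvature $-1$ on $X=X_\Lambda$ has*
$$\det\Delta_X=s\,\prod_{j}m_j^{\,n/(6m_j)}\prod_{\substack{a\in\Lambda\\ d(a)=2}}\prod_j\gamma(1-a_j)\cdot\exp\Big\{(g-1)\big(4z-\tfrac12\big)+\frac n3H\Big\},$$
*where*
$$H=h(0)-h(s)+\sum_j\big(h(\alpha_j)-h(s+\alpha_j)\big).$$

This general formula also appears to be new. It includes all Fermat curves of degree at least four.

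The idea of the proof is as follows. The Laplacian on $X$ splits into $\bar\partial$-Laplacians on the line bundles $\mathcal O,\mathcal O(-1),\mathcal O(-2)$ over $\mathbb P^1$, with weights that are singular at the $p_j$. Once the weights are smoothed, the ordinary anomaly formula gives the determinants. The effect of smoothing is local, so it can be read off from the cover $w\mapsto w^m$, whose total space is the round sphere.

### Classical tools and credit

We use the smooth Polyakov formula, the constant heat coefficient, finite propagation speed, the spectra of the round sphere, Schwarz's triangle map, and standard Gamma-function identities. Each is stated where it is used.

Splitting by characters and normalizing by $w\mapsto w^m$ are familiar from the physics of twist fields [DFMS, Kn, LM]. Related comparisons of Quillen metrics appear in [Ma, FP]. Lemma 3 is the usual Polyakov–Quillen anomaly formula [Q] with its constant made explicit. Lemma 5 is the classical three-point Liouville action, found by the Zamolodchikovs [ZZ] and proved in [K2]; see also [AB]. We use their idea of differentiating in the angles. Both lemmas are proved below.

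## 2. A pairing

Write $\ell_j=\log|x-p_j|$, and let $\mu$ be Lebesgue measure on $\mathbb C$ divided by $\pi$. We consider smooth real functions $u$ on $\mathbb C\setminus\{p_1,p_2,p_3\}$ such that, for some $\delta>0$,
$$u=b_j(u)\,\ell_j+u_j+O(|x-p_j|^\delta)\ \text{ at }p_j,\qquad u=b_\infty(u)\log|x|+u_\infty+O(|x|^{-\delta})\ \text{ at }\infty .$$
We require that these expansions can be differentiated twice. Let $d\rho_u=2\,\partial\bar\partial u\,d\mu$, with no point masses at the $p_j$, and define
$$\langle u,v\rangle=\int u\,d\rho_v+b_\infty(u)\,v_\infty-\sum_jb_j(u)\,v_j .\tag{1}$$

Green's formula gives
$$\int(u\,d\rho_v-v\,d\rho_u)=u_\infty b_\infty(v)-v_\infty b_\infty(u)-\sum_j\big(u_jb_j(v)-v_jb_j(u)\big),$$
so the pairing is **symmetric**. The function $\ell_j$ is harmonic, and all its constant terms vanish because $|p_i-p_j|=1$. Hence
$$\langle u,\ell_j\rangle=0\quad\text{for every }u.\tag{2}$$

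We will also use the following values for $v=\log(1+|x|^2)$:
$$\int d\rho_v=2,\qquad \langle v,v\rangle=\int v\,d\rho_v=2\int_0^\infty\frac{\log(1+r)}{(1+r)^2}\,dr=2.\tag{3}$$

Conformal metrics are written as $4e^{2\varphi}|dx|^2$. The curvature form of such a metric is $-2\pi\,d\rho_\varphi$.

## 3. Smooth line bundles on the sphere

Let $d\in\{0,1,2\}$. The space $\mathcal S_d$ of smooth sections of $\mathcal O(-d)$ consists of the smooth functions $u:\mathbb C\to\mathbb C$ for which $x^du$ is smooth at $\infty$.

Call a pair $(\varphi,\psi)$ of smooth real functions on $\mathbb C$ a *smooth pair* if $\varphi+2\log|x|$ and $\psi-d\log|x|$ are smooth at $\infty$. Such a pair defines metrics on $\mathbb P^1$ and on $\mathcal O(-d)$. Its $\bar\partial$-Laplacian $P$ has the Rayleigh quotient
$$\frac{\int|\bar\partial u|^2e^{2\psi}\,d\mu}{\int|u|^2e^{2\varphi+2\psi}\,d\mu},\qquad u\in\mathcal S_d.\tag{4}$$
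Put
$$N=\int e^{2\varphi+2\psi}d\mu\quad(d=0),\qquad N=1\quad(d=1),\qquad N=\int e^{-2\psi}d\mu\quad(d=2).\tag{5}$$

**Lemma 3.** *Let $c=\frac16-4z$. For every smooth pair,*
$$\log\frac{\det P}{N}=c+\tfrac16\langle\varphi,\varphi\rangle+\langle\varphi+\psi,\psi\rangle .$$

*Proof.* The smooth pairs form an affine space. We show that the two sides have the same derivative and agree at one point.

The operator $P$ is unitarily equivalent to $T^*T$, where $T=e^{\psi}\bar\partial\, e^{-\varphi-\psi}$ acts in $L^2(\mu)$. Up to complex conjugation, $TT^*$ is the operator of the same kind for the pair $(\varphi,-\varphi-\psi)$, with $d$ replaced by $2-d$. If $d=0$, then $\ker T$ is spanned by $e^{\varphi+\psi}$. If $d=2$, then $\ker T^*$ is spanned by $e^{-\psi}$. In all other cases these kernels vanish.

Under a variation of the pair, $\dot T=\dot\psi T-T(\dot\varphi+\dot\psi)$. The variation of $\operatorname{Tr}e^{-tP}$ is therefore $tA'(t)$, where
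$$A(t)=2\operatorname{Tr}\big(\dot\psi\, e^{-tTT^*}\big)-2\operatorname{Tr}\big((\dot\varphi+\dot\psi)\,e^{-tT^*T}\big).$$
By the Mellin transform, the variation of $\log\det P$ is $A_0-A(\infty)$, where $A_0$ is the constant term of $A(t)$ as $t\to0$. The description of the kernels gives $A(\infty)=-\dot N/N$.

For the $\bar\partial$-Laplacian on a Hermitian line bundle $L$, the constant term of the heat density is the form $\frac16c_1(T\mathbb P^1)+\frac12c_1(L)$ [G]. For $T^*T$ this is $-\frac16d\rho_{\varphi+3\psi}$, and so for $TT^*$ it is $\frac16d\rho_{2\varphi+3\psi}$. Since $\dot\varphi$ and $\dot\psi$ are bounded, we get
$$A_0=\tfrac13\langle\dot\varphi,\varphi\rangle+\langle\dot\varphi,\psi\rangle+\langle\dot\psi,\varphi+2\psi\rangle .$$
This is the variation of the right-hand side.

Now take $\varphi=-v$ and $\psi=\frac d2v$, with $v=\log(1+|x|^2)$. This is the unit round sphere, and $N=1$. By (3), the right-hand side equals $c+\frac13+\frac12d(d-2)$.

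For $d=0$ and $d=2$, the nonzero spectrum of $P$ is that of the round Laplacian, so $\log\det P=\frac12-4z$ [OPS]. For $d=1$, $P$ is the square of the Dirac operator on half-spinors, with eigenvalues $k^2$ of multiplicity $2k$, $k\ge1$ [CH]. Its zeta function is $\sigma\mapsto2\zeta(2\sigma-1)$, so $\log\det P=-4z$. In each case the two sides agree. ∎

## 4. Abelian covers

Let $X=X_\Lambda$ have any genus, and give it a smooth conformal metric $4e^{2\varphi}|dx|^2$ that is invariant under the deck group. Then $\varphi$ is a function of the kind considered in Section 2, with $b_j(\varphi)=\beta_j$ and $b_\infty(\varphi)=-2$.

Put $\psi_a=\log|y_a|=\sum_ja_j\ell_j$, and define $N_a$ by (5) with $\psi=\psi_a$ and $d=d(a)$. In particular, $N_0=\operatorname{Area}(X)/(4\pi n)$.

**Proposition 4.**
$$\log\det\Delta_X=\sum_{a\in\Lambda}\log N_a+\frac n6\langle\varphi,\varphi\rangle-nsc+\sum_j\frac{n\log m_j}{6m_j}.$$

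*Proof.* Define
$$D(X)=\log\det\Delta_X-\sum_a\log N_a-n\big(c+\tfrac16\langle\varphi,\varphi\rangle\big).$$

**Step 1: $D(X)$ does not depend on the metric.** Polyakov's formula [OPS] says that multiplying a smooth metric by $e^{2\sigma}$ changes $\log(\det\Delta/\mathrm{Area})$ by $-\frac1{12\pi}\int_X\sigma\,(\Omega+\Omega')$. Here $\Omega$ and $\Omega'$ are the curvature forms of the two metrics. For $\sigma=\varphi'-\varphi$, which is bounded, this change equals
$$\frac n6\langle\varphi'-\varphi,\varphi'+\varphi\rangle=\frac n6\big(\langle\varphi',\varphi'\rangle-\langle\varphi,\varphi\rangle\big).$$

**Step 2: the model covers.** Let $S_m$ be the cover whose group $\Lambda$ is generated by $(\frac1m,-\frac1m,0)$. It is the sphere with coordinate $w=\big(\frac{x-p_1}{x-p_2}\big)^{1/m}$. Give it the unit round metric. Then $\log\det\Delta=c+\frac13$ and $N_0=1/m$, while all other $N_a$ equal $1$.

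Modulo $\ell_1$ and $\ell_2$ we have $\varphi=-\log m-v$, where $v=\log(1+|w|^2)$. Here $v_1=v_2=0$ and $b_3(v)=b_\infty(v)=0$. Applying (3) on the $w$-sphere gives $\langle1,v\rangle=\langle v,v\rangle=2/m$. By (2), $\langle\varphi,\varphi\rangle=(2+4\log m)/m$, and therefore
$$D(S_m)=(1-m)c+\tfrac13\log m.\tag{6}$$

For any quantity $q$ attached to covers, write
$$[q]=q(X)-\sum_j\frac n{2m_j}\,q(S_{m_j}).$$
By (6) and the identity $1+\frac12\sum_j\beta_j=-s$, **the proposition is equivalent to $[D]=0$.**

Call $q$ *local* if it has the form $\sum_{a\in\Lambda}\sum_jF(m_j,a_j)$, with the same function $F$ for $X$ and the three models, and with $F(1,0)=0$. As $a$ runs over $\Lambda$, the coordinate $a_j$ takes each value $k/m_j$, $0\le k<m_j$, exactly $n/m_j$ times. For $S_m$, each value $k/m$ occurs once at each of the two branch points. Hence **$[q]=0$ whenever $q$ is local.**

By Step 1, we may choose the metrics on all four covers so that $\varphi=\beta_j\ell_j$ on $U_j=\{|x-p_j|<\frac13\}$. Over $U_j$ the metric is then Euclidean in the coordinate $(x-p_j)^{1/m_j}$. The constructions in the remaining steps are carried out on each of the four covers.

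**Step 3: splitting.** The Laplacian is the direct sum of its restrictions $P_a$ to the functions that transform like $y_a$.

For $u\in\mathcal S_{d(a)}$, the function $uy_a$ is smooth on the cover. These functions include all smooth functions of this character that vanish near the ramification points. Points have zero capacity, so the $uy_a$ are dense in the form domain of $P_a$.

On a closed surface, Stokes' theorem gives $\int|\nabla f|^2=4\int|\bar\partial f|^2$ in conformal coordinates. Since $y_a$ is holomorphic, the eigenvalues $\lambda_{a,k}$ of $P_a$ are the min–max values of (4) with $\psi=\psi_a$.

**Step 4: smoothing.** Fix a smooth function $\eta\ge0$ on $(0,\infty)$ that equals $-\log r$ near $0$ and vanishes for $r\ge1$. For $0<\varepsilon<\frac15$ put
$$\eta_j=\eta(|x-p_j|/\varepsilon),\qquad\varphi^\varepsilon=\varphi+\sum_j\beta_j\eta_j,\qquad\psi_a^\varepsilon=\psi_a+\sum_ja_j\eta_j .$$
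Then $(\varphi^\varepsilon,\psi^\varepsilon_a)$ is a smooth pair. Write $P_a^\varepsilon$, $\lambda^\varepsilon_{a,k}$ and $N_a^\varepsilon$ for its operator, eigenvalues and factor (5).

Since $0\le a_j\le-\beta_j$, smoothing increases the numerator of (4) and decreases the denominator. The weights change only on discs of radius $\varepsilon$, where $e^{2\psi_a^\varepsilon}$ is uniformly bounded. By dominated convergence, the quotients converge as $\varepsilon\to0$, uniformly on each finite-dimensional subspace of $\mathcal S_{d(a)}$. The min–max principle, and dominated convergence in (5), now give
$$\lambda^\varepsilon_{a,k}\ge\lambda_{a,k},\qquad\lambda^\varepsilon_{a,k}\to\lambda_{a,k},\qquad N_a^\varepsilon\to N_a.\tag{7}$$
Both before and after smoothing, the only zero mode is the constant function, for $a=0$.

By (1), $\langle\eta_j,\varphi\rangle=0$, and $\langle\eta_i,\eta_j\rangle=0$ for $i\ne j$. The number $E_\varepsilon=\langle\eta_j,\eta_j\rangle$ depends only on $\varepsilon$. So Lemma 3 and (2) give
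$$\sum_a\log\frac{\det P_a^\varepsilon}{N_a^\varepsilon}-n\big(c+\tfrac16\langle\varphi,\varphi\rangle\big)=E_\varepsilon\sum_a\sum_j\Big(\tfrac16\beta_j^2+a_j(a_j+\beta_j)\Big).$$
The right-hand side is local. In view of (7), $[D]=0$ will follow once we prove
$$\Big[\sum_a\log\det P_a^\varepsilon-\log\det\Delta\Big]\longrightarrow0\qquad(\varepsilon\to0).\tag{8}$$

**Step 5: proof of (8).** Let
$$\Theta_\varepsilon(t)=\sum_{a,k}\big(e^{-t\lambda^\varepsilon_{a,k}}-e^{-t\lambda_{a,k}}\big).$$
Constants $C$ below are independent of $\varepsilon$. By (7), $\Theta_\varepsilon(t)\to0$ for each $t>0$, and $|\Theta_\varepsilon(t)|\le Ce^{-t/C}$ for $t\ge1$. We claim that
$$\big|[\Theta_\varepsilon(t)]\big|\le Ct\qquad(0<t\le1).\tag{9}$$
Given (9), the Mellin transform shows that the bracket in (8) equals $-\int_0^\infty[\Theta_\varepsilon(t)]\,dt/t$. This tends to $0$ by dominated convergence.

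To prove (9) we use finite propagation speed, as in [CGT]. Choose $\delta>0$ smaller than the distance, in each of the four metrics, from the circles $|x-p_j|=\frac14$ to the concentric circles of radii $\frac15$ and $\frac13$. Take an even function $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$. Inserting $1=\chi(\tau)+(1-\chi(\tau))$ in the integral, write
$$e^{-t\lambda}=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}e^{-\tau^2/4t}\cos(\tau\sqrt\lambda)\,d\tau=f_t(\lambda)+r_t(\lambda).$$

Four integrations by parts give $|r_t(\lambda)|\le Ct(1+\lambda)^{-2}$ for $t\le1$. By (7) and Weyl's law for $\Delta$, the contribution of $r_t$ to $\Theta_\varepsilon(t)$ is at most $Ct$ in absolute value.

The contribution of $f_t$ is $\sum_a\big(\operatorname{Tr}f_t(P_a^\varepsilon)-\operatorname{Tr}f_t(P_a)\big)$. Waves travel at unit speed; for $P_a$, apply this fact on the smooth cover. So each trace density at a point depends only on the operator within distance $\delta$ of that point.

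Outside the discs $|x-p_j|<\frac14$, the two densities therefore cancel. Inside the $j$-th disc, they depend only on the operators over $U_j$. There, multiplying $u$ by a holomorphic branch of $\prod_{i\ne j}(x-p_i)^{a_i}$ replaces $\psi_a$ by $a_j\ell_j$. After this change, both operators over $U_j$ are determined by $m_j$, $a_j$ and $\varepsilon$, and they coincide if $m_j=1$.

Thus, for fixed $t$ and $\varepsilon$, the contribution of $f_t$ is local, and its bracket vanishes. This proves (9), and with it the proposition. ∎

## 5. The hyperbolic metric

Let $\xi$ be the Möbius function of $x$ that sends $p_1,p_2,p_3$ to $0,1,\infty$. Then
$$|\xi|=\frac{|x-p_1|}{|x-p_3|},\qquad|1-\xi|=\frac{|x-p_2|}{|x-p_3|},\qquad\Big|\frac{d\xi}{dx}\Big|=\frac1{|x-p_3|^2}.\tag{10}$$

We now allow arbitrary real $\alpha_j>0$ with $s>0$. Let $4e^{2\varphi}|dx|^2$ be the double of the hyperbolic triangle with angles $\pi\alpha_j$, with its vertices at the $p_j$. It has curvature $-1$ and area $4\pi s$, so
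$$d\rho_\varphi=2e^{2\varphi}d\mu,\qquad\int e^{2\varphi}d\mu=s.\tag{11}$$

**Lemma 5.** $\langle\varphi,\varphi\rangle=2H-2s$.

*Proof.* **The constant terms $\varphi_j$.** Place the triangle in the unit disc, with its first vertex at $0$ and its second on the positive axis. By Schwarz's theorem [N], the conformal map from the upper half-plane onto it is
$$w(\xi)=R\,\xi^{\alpha_1}\,\frac{{}_2F_1(s+\alpha_1,\,s+\alpha_1+\alpha_3;\,1+\alpha_1;\,\xi)}{{}_2F_1(s,\,s+\alpha_3;\,1-\alpha_1;\,\xi)}$$
for some $R>0$. We have $e^\varphi=|dw/dx|/(1-|w|^2)$, so $e^{\varphi_1}=\alpha_1R$ by (10).

Gauss's formula ${}_2F_1(A,B;C;1)=\frac{\Gamma(C)\Gamma(C-A-B)}{\Gamma(C-A)\Gamma(C-B)}$ gives
$$w(1)=R\,\frac{\Gamma(1+\alpha_1)\,\Gamma(1-s-\alpha_1)\,\Gamma(s+\alpha_2)}{\Gamma(1-\alpha_1)\,\Gamma(1-s)\,\Gamma(1-s-\alpha_3)}.$$
On the other hand, $w(1)=\tanh(L/2)$, where $L$ is the length of the side joining the first two vertices. The hyperbolic law of cosines gives
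$$w(1)^2=\frac{\cos\pi\alpha_3+\cos\pi(\alpha_1+\alpha_2)}{\cos\pi\alpha_3+\cos\pi(\alpha_1-\alpha_2)}=\frac{\sin\pi s\,\sin\pi(s+\alpha_3)}{\sin\pi(s+\alpha_1)\,\sin\pi(s+\alpha_2)}.$$
Compare the two expressions, using $\Gamma(x)^2\sin\pi x=\pi\gamma(x)$. For $j=1$, and hence by symmetry for every $j$, we obtain
$$e^{2\varphi_j}=\frac{\gamma(s+\alpha_j)^2}{\gamma(\alpha_j)^2\,\gamma(s)\prod_i\gamma(s+\alpha_i)}.\tag{12}$$

**Dependence on the angles.** By (12), $R^2/s$ is smooth and positive up to $s=0$. Put $\tilde\varphi=\varphi-\frac12\log s$. The formula for $w$ shows that, for $s\ge0$, the function $\tilde\varphi$ is smooth in $(\alpha,x)$ away from the $p_j$. This includes $x=\infty$ after adding $2\log|x|$.

Near $p_1$, the same formula expresses $\tilde\varphi-\beta_1\ell_1$ as a smooth function of $(\alpha,x,|x-p_1|^{2\alpha_1})$. By symmetry, the analogous statement holds near $p_2$ and $p_3$. We may therefore differentiate in $\alpha$, and let $s\to0$, under the integral in (1).

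**The derivative.** Under a variation of the angles, $b_j(\dot\varphi)=\dot\alpha_j$ and $b_\infty(\dot\varphi)=0$. By (1) and (11), the variation of $\langle\varphi,\varphi\rangle$ is
$$2\langle\dot\varphi,\varphi\rangle=4\int\dot\varphi\,e^{2\varphi}d\mu-2\sum_j\varphi_j\dot\alpha_j=2\dot s-2\sum_j\varphi_j\dot\alpha_j .$$

The relation $\partial_x\zeta(\sigma,x)=-\sigma\zeta(\sigma+1,x)$ and Lerch's formula give $h'(x)=\log\gamma(x)+2x-1$. By (12) and $\sum_j\dot\alpha_j=-2\dot s$, the $\log\gamma$ terms in $\dot H$ add up to $-\sum_j\varphi_j\dot\alpha_j$. The remaining terms are the variation of
$$s(1-s)+\sum_j\big((s+\alpha_j)(1-s-\alpha_j)-\alpha_j(1-\alpha_j)\big)=2s.$$
So $\dot H=2\dot s-\sum_j\varphi_j\dot\alpha_j$, and the two sides of the lemma differ by a constant.

**The constant.** Let $\alpha\to(\frac13,\frac13,\frac13)$, so that $s\to0$. Then $2H-2s\to0$. The limit of $\tilde\varphi-\sum_j\beta_j\ell_j$ is bounded and harmonic, hence constant, so $\langle\tilde\varphi,\tilde\varphi\rangle\to0$ by (2). Since $\langle1,\varphi\rangle=2s$, we get
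$$\langle\varphi,\varphi\rangle=\langle\tilde\varphi,\tilde\varphi\rangle+2s\log s\to0 .$$
The constant is therefore zero. ∎

**Proof of Theorem 2.** For $\alpha_j=1/m_j$, the doubled triangle lifts to the smooth hyperbolic metric on $X$. By (11), $N_0=s$. If $d(a)=2$, then (10) and the complex beta integral [St, Ch. V, §1] give
$$N_a=\int|\xi|^{-2a_1}|1-\xi|^{-2a_2}\,d\mu(\xi)=\gamma(1-a_1)\,\gamma(1-a_2)\,\gamma(1-a_3).$$
Insert these values and Lemma 5 into Proposition 4, and use $ns=g-1$ and $-c-\frac13=4z-\frac12$. ∎

## 6. Proof of Theorem 1

It remains to specialize Theorem 2 and match the result with the form of Theorem 1. We use $h(1-x)=h(x)$ and the multiplication formulas for the Hurwitz zeta and Gamma functions:
$$\sum_{k=0}^{m-1}h\Big(\frac{x+k}m\Big)=\frac{h(x)-(x^2-x+\frac16)\log m}m,\qquad\prod_{k=0}^{m-1}\gamma\Big(\frac{x+k}m\Big)=m^{1-2x}\gamma(x).\tag{13}$$
The first of these gives
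$$h(\tfrac12)=-z-\tfrac{\log2}{12},\quad h(\tfrac13)=-\tfrac{2z}3-\tfrac{\log3}{36},\quad h(\tfrac14)=-\tfrac z4,\quad h(\tfrac18)+h(\tfrac38)=-\tfrac z8+\tfrac{\log2}{96}.\tag{14}$$

### The Klein quartic

The substitution $\xi=-u^2v$, $y=-v$ takes $u^3v+v^3+u=0$ birationally to $y^7=\xi(1-\xi)^2$. So $\Lambda$ is generated by $(\frac17,\frac27,\frac47)$, with $n=m_j=7$ and $s=\frac27$. Three elements have $d(a)=2$, and for each of them the numbers $1-a_j$ are $\frac17,\frac27,\frac47$ in some order.

Put $\Pi_K=\Gamma(\frac17)\Gamma(\frac27)\Gamma(\frac47)$. Since $\prod_{k=1}^6\Gamma(\frac k7)=(2\pi)^3/\sqrt7$, we have $\gamma(\frac17)\gamma(\frac27)\gamma(\frac47)=\sqrt7\,\Pi_K^2/(2\pi)^3$. Theorem 2 becomes
$$\boxed{\ \det\Delta_K=\frac{7\,\Pi_K^6}{2^8\pi^9}\exp\Big\{-1+\tfrac{38}3z+7h(\tfrac17)-\tfrac73h(\tfrac27)-7h(\tfrac37)\Big\}.\ }\tag{15}$$

To compare this with Theorem 1, apply (13) with $m=3$ and $x=\frac27$. The arguments on the left of (13) are then $\frac2{21},\frac37,\frac{16}{21}$. Together with (14), this gives
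$$\mathcal G_K=\Pi_K^6\Big(\frac{\gamma(\frac27)}{\gamma(\frac2{21})\gamma(\frac37)\gamma(\frac{16}{21})}\Big)^{12/7}=3^{-36/49}\,\Pi_K^6,$$
$$\mathcal Z_K=-8z-\tfrac{20}{49}\log3+7h(\tfrac17)-\tfrac73h(\tfrac27)-7h(\tfrac37).$$
Since $\frac87-\frac{36}{49}-\frac{20}{49}=0$ and $\frac{62}3-8=\frac{38}3$, the formula for $K$ in Theorem 1 is (15).

### The Bolza surface

The substitution $\xi=u^4$ takes $y^2=u^5-u$ birationally to $y^8=\xi(1-\xi)^4$. So $\Lambda$ is generated by $(\frac18,\frac12,\frac38)$, with $n=8$, $(m_1,m_2,m_3)=(8,2,8)$ and $s=\frac18$.

Put $\Pi_B=\Gamma(\frac18)\Gamma(\frac38)$. Two elements have $d(a)=2$, and each contributes $\gamma(\frac18)\gamma(\frac38)=\Pi_B^2/(2^{3/2}\pi^2)$. By (14),
$$H=\tfrac32z-\tfrac1{12}\log2+h(\tfrac18)-h(\tfrac38).$$
Theorem 2 becomes
$$\boxed{\ \det\Delta_B=\frac{\Pi_B^4}{2^{41/9}\pi^4}\exp\Big\{-\tfrac12+8z+\tfrac83\big(h(\tfrac18)-h(\tfrac38)\big)\Big\}.\ }\tag{16}$$

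To compare this with Theorem 1, note that the four numbers $r/48$ are the six numbers $(\frac18+k)/6$ with the two numbers $(\frac38+k)/2$ removed. So (13) gives
$$\sum_rh(\tfrac r{48})=\tfrac16\big(h(\tfrac18)-\tfrac{11}{192}\log6\big)-\tfrac12\big(h(\tfrac38)+\tfrac{13}{192}\log2\big),$$
$$\prod_r\gamma(\tfrac r{48})=\frac{6^{3/4}\gamma(\frac18)}{2^{1/4}\gamma(\frac38)}=\frac{2^{1/2}\,3^{3/4}\,\Gamma(\frac18)^2}{(1+\sqrt2)\,\Gamma(\frac38)^2}.$$
The duplication and reflection formulas give $\Gamma(\frac14)^2\Gamma(\frac38)^2=\pi\Gamma(\frac18)^2/(1+\sqrt2)$. Together with (14), these identities yield
$$\mathcal G_B=2^{-3/8}\,3^{-9/16}\,(1+\sqrt2)^{-1/4}\,\pi\,\Pi_B^4,$$
$$\mathcal Z_B=-\tfrac{44}3z-\tfrac38\log2-\tfrac7{48}\log3+\tfrac83\big(h(\tfrac18)-h(\tfrac38)\big).$$
Since $\frac{17}{24}-\frac9{16}-\frac7{48}=0$, $\frac{137}{36}+\frac38+\frac38=\frac{41}9$ and $\frac{68}3-\frac{44}3=8$, the formula for $B$ in Theorem 1 is (16). ∎

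**Two numerical checks** (not used in the proof). With $h(\frac18)-h(\frac38)\approx-0.1566085$, formula (16) gives $\det\Delta_B\approx4.72273$, in agreement with [SU]. For $\Lambda$ generated by $(\frac13,\frac13,\frac13)$ and $\varphi=\sum_j\beta_j\ell_j$, Proposition 4 gives $\det\Delta/\mathrm{Area}=\sqrt3\,\gamma(\frac13)^3/(12\pi)\approx0.35575$. This is the classical value for the flat hexagonal torus.
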